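\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dbf}{\operatorname{dbf}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\rate}{\operatorname{rate}}
\newcommand{\req}{\operatorname{req}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\VTS}{\text{\normalfont\textsc{vts}}}
\newcommand{\eps}{\varepsilon}

\title{Value Optimization in Sporadic Task Systems:\\
Unit-Task Hardness and an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Value-based Task Selection (\(\VTS\)), one seeks a valuable subset of sporadic tasks that is feasible on one preemptive processor. Harbourne et al.\ recently proved the threshold problem \(\Sigma_2^P\)-complete. We strengthen their theorem and determine the approximability of the problem. With constrained deadlines, \(\VTS\) remains \(\Sigma_2^P\)-complete when every value and every execution time equals one and all numbers are unary. In binary encoding, it remains complete when every value equals one and the entire collection has utilization at most any fixed \(c>0\). Relative error \(N^{-\delta}\) on \(N\) tasks is \(\Sigma_2^P\)-hard for every \(\delta>0\). In contrast, we give a deterministic polynomial-time approximation scheme for arbitrary deadlines, whose output is feasible without any increase in processor speed. Under the Exponential Time Hypothesis, the exponent of its running time is optimal up to a factor \(O(\log(1/\eps))\). The reduction also shows that partitioning sporadic tasks onto two processors is \(\Sigma_2^P\)-complete.
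\end{abstract}

\noindent\textbf{Keywords:} real-time scheduling, sporadic tasks, task selection, approximation scheme, bounded utilization, polynomial hierarchy

\section{Introduction}

A processor that cannot serve every available sporadic task must be given a subset of them. The \emph{Value-based Task Selection} problem asks for a subset of large total value in which no deadline can be missed. \citet{harbourne2026} proved that its threshold form is \(\Sigma_2^P\)-complete, even for constrained deadlines and unary encoding. They left approximation and restricted task families as further questions.

We address both. Completeness persists when all tasks have unit value and unit execution time, and it persists at arbitrarily low utilization. Nevertheless, for every fixed \(\eps>0\), a feasible selection with at least \(1-\eps\) times the optimal value can be found in polynomial time.

\subsection{Motivation}

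The earlier reduction relies on three features. Large values make most tasks compulsory. Unequal execution times give all optional tasks the same utilization. Finally, the intended selections load the processor fully. A designer might hope to escape the hardness by avoiding these features. Low utilization is a particularly natural hope, because it makes feasibility testing pseudo-polynomial.

A designer might also accept slightly less than the optimal value, provided that deadlines remain guaranteed. Approximate feasibility tests do not directly give this tradeoff, since their error is measured in processor speed. Indeed, there are \(N\) tasks that fit together at speed \(1+\eps\) although no two fit together at unit speed \citep{chen2018}.

\subsection{Problem Overview}

A task \(\tau_i=(C_i,D_i,T_i,V_i)\) has an execution time, a relative deadline, a period, and a value. A selection \(A\) is feasible when its demand bound function satisfies \(\dbf(A,\ell)\le\ell\) for every window length \(\ell\). Thus \(\VTS\) is a knapsack problem with exponentially many implicitly given constraints. When \(C_i=V_i=1\), a task is just a pair \((D_i,T_i)\), and the goal is to keep as many pairs as possible.

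\subsection{Why a Hard Problem Can Be Approximated}

Testing one given selection is already coNP-complete, so an approximation algorithm must confine itself to selections that it can verify. We show that removing an \(\eps\) fraction of the value from any feasible selection leaves one of this kind. At each window length, only \(O(1/\eps)\) of the remaining tasks need exact treatment. The removed tasks free enough capacity to absorb a relative error in the demand of all the others.

\subsection{Contributions}

\begin{itemize}
\item We prove \(\Sigma_2^P\)-completeness with \(C_i=V_i=1\), constrained deadlines, and unary encoding. The main tool is a selector lock that works by opposing early deadlines to long-run utilization.
\item We prove \(\Sigma_2^P\)-completeness with \(V_i=1\) and total utilization at most any fixed \(c>0\), in binary encoding. The two restrictions cannot be combined for \(c<1\) unless the polynomial hierarchy collapses.
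\item We give a polynomial-time approximation scheme (PTAS) for unrestricted instances, together with nearly matching lower bounds on its accuracy and running time.
\item We deduce that partitioned scheduling of constrained-deadline sporadic tasks is \(\Sigma_2^P\)-complete on every fixed number of processors greater than one.
\end{itemize}

\subsection{Organization}

Sections~\ref{sec:related} and~\ref{sec:model} cover earlier work and definitions. Section~\ref{sec:ptas} develops the approximation scheme, and Section~\ref{sec:time} bounds its possible improvement. Sections~\ref{sec:overview}--\ref{sec:size} present the unit-task reduction, which Section~\ref{sec:bounded} adapts to bounded utilization. Section~\ref{sec:main} assembles the theorems. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} close the paper.

\section{Related Work}
\label{sec:related}

Our arguments draw on the complexity of feasibility, on second-level scheduling problems, and on approximation methods for demand functions and knapsack.

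\subsection{Complexity of Uniprocessor Feasibility}

Feasibility is weakly coNP-hard by \citet{eisenbrand2010} and strongly coNP-complete by \citet{ekberg2015a}. The latter paper represents congruence classes by tasks with a common period, an idea that underlies our demand gadget. \citet{ekberg2015b} showed that weak coNP-completeness survives any constant utilization bound. They add tasks that boost demand at selected windows while contributing little utilization. Section~\ref{sec:bounded} uses this idea, with the further requirement that discarding a booster must not help.

\subsection{Scheduling at the Second Level}

The closest work is \citet{harbourne2026}. We follow its use of Chinese Remainder Theorem (CRT) indices for universal assignments and of optional selectors for existential assignments. Its selector lock needs unequal values and execution times, so we construct a different one. \citet{ekberg2021} proved \(\Sigma_2^P\)-completeness of partitioned earliest-deadline-first (EDF) scheduling for asynchronous periodic tasks. We know of no earlier proof for sporadic tasks.

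\subsection{Approximation of Demand and Knapsack Problems}

Replacing the later steps of a demand function by a line is a standard device \citep{albers2004}. \citet{chen2012} and \citet{bansal2014} convert demand functions to vectors and obtain schemes for partitioning with faster processors, under restrictions on the range of deadlines. Our scheme shares their use of a limited range of relevant scales, but needs neither extra speed nor such restrictions. \citet{chen2018} rule out an asymptotic PTAS for minimizing the number of processors, unless \(\mathrm P=\mathrm{NP}\).

Knapsack with a fixed number of constraints has a PTAS \citep{frieze1984}. Already with two constraints it has no efficient PTAS unless \(\mathrm{FPT}=\mathrm W[1]\) \citep{kulik2010}, and Section~\ref{sec:time} adapts that argument. We also use list scheduling \citep{graham1966}, geometric breakpoints for monotone functions \citep{halman2014}, and fixed-dimension integer programming, which \citet{baruah1990b} applied to feasibility with few task types.

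\section{Model and Problem Definition}
\label{sec:model}

We use the model of \citet{harbourne2026}: independent sporadic tasks on a preemptive processor of unit speed.

\subsection{Task Model and Demand Bound Function}

The parameters \(C_i,D_i,T_i,V_i\) are positive integers with \(C_i\le D_i\). Deadlines are \emph{constrained} if \(D_i\le T_i\) for all \(i\), and \emph{arbitrary} if no such condition is imposed. Collections may contain identical tasks. Put \(U_i=C_i/T_i\) and
\[
\dbf_i(\ell)=C_i\max\Bigl\{0,\Bigl\lfloor\frac{\ell-D_i}{T_i}\Bigr\rfloor+1\Bigr\}.
\]
We write \(V(A)\), \(U(A)\), and \(\dbf(A,\ell)\) for the corresponding sums over a set \(A\). For \(\ell\ge D_i\), the line \(\lin_i(\ell)=C_i+U_i(\ell-D_i)\) satisfies
\begin{equation}\label{eq:lin}
U_i(\ell-D_i)\le\dbf_i(\ell)\le\lin_i(\ell)\le\dbf_i(\ell)+C_i\le2\dbf_i(\ell).
\end{equation}

\subsection{Feasibility Criterion}

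\begin{theorem}[\citealp{baruah1990a}]
A set \(A\) is feasible if and only if \(\dbf(A,\ell)\le\ell\) for all \(\ell>0\). In that case \(U(A)\le1\).
\end{theorem}

\begin{lemma}[Common horizon]\label{lem:horizon}
Let \(\Pi\) be the product of the periods in a collection \(\Gamma\), and put \(L=(\Pi+2)D_{\max}\), where \(D_{\max}\) is its largest deadline. Every infeasible \(A\subseteq\Gamma\) has \(\dbf(A,\ell)>\ell\) for some positive integer \(\ell\le L\).
\end{lemma}

\begin{proof}
Demand changes only at integers, so integer lengths suffice. If \(U(A)\le1\) and \(\ell>\Pi+D_{\max}\), then \(\dbf(A,\ell)\le\dbf(A,\ell-\Pi)+\Pi\). Hence the first violation is at most \(\Pi+D_{\max}\le L\). If \(U(A)>1\), then \(U(A)\ge1+1/\Pi\), and \eqref{eq:lin} gives \(\dbf(A,L)\ge(1+1/\Pi)(\Pi+1)D_{\max}>L\).
\end{proof}

\subsection{Decision and Optimization Problems}

\begin{definition}[\(\VTS\)]
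For a collection \(\Gamma\), let \(\OPT(\Gamma)\) be the largest value of a feasible subset. The decision problem asks whether \(\OPT(\Gamma)\ge K\) for a given integer \(K\). A \emph{\((1-\eps)\)-approximation} is a feasible subset of value at least \((1-\eps)\OPT(\Gamma)\).
\end{definition}

Let \(N\) be the number of tasks and \(\|\Gamma\|\) the encoding length. Since \(\log L=O(\|\Gamma\|)\), Lemma~\ref{lem:horizon} recovers the known membership of \(\VTS\) in \(\Sigma_2^P\).

\section{An Approximation Scheme}
\label{sec:ptas}

We first create slack, then use it to compress demand functions, and finally search over the compressed functions. Notation introduced here is local to this section.

Fix \(0<\eps\le1/2\) and put \(q=\lceil2/\eps\rceil\). Number the tasks so that \(D_1\le\dots\le D_N\), identify them with their numbers, and set \(D_{N+1}=L+1\). \emph{Phase \(j\)} is the possibly empty set of integers in \([D_j,D_{j+1})\). In phase \(j\), exactly the tasks \(1,\dots,j\) have positive demand. For a selection \(A\), write \(A_j=A\cap\{1,\dots,j\}\).

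\subsection{Creating Slack}

Consider \(q\) piles, and place weighted items one at a time on top of a currently lightest pile. Call an item \emph{covered} once another item lies on it. At every moment,
\begin{equation}\label{eq:piles}
\text{total covered weight}\le q\cdot(\text{weight of any one pile}).
\end{equation}
Indeed, the covered part of a pile was the whole pile when it was last chosen as lightest, and piles never lose weight.

\begin{lemma}[Slack]\label{lem:slack}
Every feasible set \(A^*\) has a subset \(A\) with \(V(A)\ge(1-\eps)V(A^*)\) for which there are sets \(\emptyset=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_N\) with \(Z_j\subseteq A_j\), \(|A_j\setminus Z_j|\le2q\), and
\begin{equation}\label{eq:slack}
\dbf(A,\ell)+\frac{\dbf(Z_j,\ell)}{3q}\le\ell
\qquad\text{for all \(\ell\) in phase \(j\).}
\end{equation}
\end{lemma}

\begin{proof}
Use two systems of \(q\) piles. At step \(j\), if \(j\in A^*\), place task \(j\) in the first system with weight \(U_j\). If this covers a task \(i\), set \(e_i=D_j\) and immediately place a copy of \(i\) in the second system with weight \(\lin_i(e_i)\). After step \(j\), let \(Y_j\) be the tasks covered in the first system, and let \(Z_j^*\subseteq Y_j\) be those covered in the second. Every task of \(A^*_j\setminus Z_j^*\) is on top of some pile, so there are at most \(2q\) of them.

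At the end, let \(R_1\) and \(R_2\) be piles of least total \emph{value} in the two systems. Their union \(R\) has value at most \(2V(A^*)/q\le\eps V(A^*)\). Set \(A=A^*\setminus R\) and \(Z_j=Z_j^*\setminus R\).

For \(\ell\) in phase \(j\), inequality \eqref{eq:lin} gives
\[
\dbf(Z_j,\ell)\le\sum_{i\in Z_j^*}\lin_i(e_i)+\sum_{i\in Y_j}U_i(\ell-e_i).
\]
By \eqref{eq:piles} in the second system, the first sum is at most
\[
q\sum_{i\in R_2\cap Y_j}\lin_i(e_i)\le q\sum_{i\in R_2\cap Y_j}\lin_i(\ell)\le2q\dbf(R_2,\ell).
\]
For the second sum, apply \eqref{eq:piles} to the first system after all tasks with deadline at most \(t\) have been processed, and integrate over \(t\):
\[
\sum_{i\in Y_j}U_i(\ell-e_i)
=\int_0^\ell\sum_{i:\,e_i\le t}U_i\,dt
\le q\int_0^\ell\sum_{i\in R_1:\,D_i\le t}U_i\,dt
\le q\dbf(R_1,\ell).
\]
The last step uses the first inequality of \eqref{eq:lin}. Thus \(\dbf(Z_j,\ell)\le3q\dbf(R,\ell)\). Since \(\dbf(A,\ell)+\dbf(R,\ell)\le\ell\), this proves \eqref{eq:slack}.
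\end{proof}

We call the tasks of \(Z_j\) \emph{retired}. The algorithm will remember only an upper bound on their combined demand.

\subsection{Demand Summaries}

Put
\[
\gamma=\frac1{24q},\qquad
\eta=\frac{\gamma}{N+1},\qquad
\lambda=\Bigl\lceil\frac{\ln(1/\gamma)}{\ln(1+\gamma)}\Bigr\rceil=O(q\log q).
\]
Let \(\Theta\) consist of those numbers
\[
D_i+\bigl(\lceil(1+\gamma)^k\rceil-1\bigr)T_i
\qquad(1\le i\le N,\ k=0,1,\dots)
\]
that are at most \(L\). The displayed number is the first length at which \(\dbf_i\) reaches \((1+\gamma)^kC_i\). Hence \(\Theta\) contains every \(D_i\), and if \(\theta\) is the largest point of \(\Theta\) not exceeding \(\ell\le L\), then
\begin{equation}\label{eq:grid}
\dbf_i(\ell)\le(1+\gamma)\dbf_i(\theta)\qquad\text{for every }i.
\end{equation}
Let \(\mathcal G\) consist of zero and the integer powers of \(1+\eta\) in \([1/L,\,4NL^2]\). The sizes of \(\Theta\) and \(\mathcal G\), and the bit lengths of their elements, are polynomial in \(\|\Gamma\|\) and \(q\).

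\begin{definition}[Summary]
A \emph{\(j\)-summary} is a function on the integers of \([D_j,L]\) with at most \(\lambda+2\) affine pieces. Each piece starts at a point \(\theta\in\Theta\) and has the form \(y+y'(\ell-\theta)\) with \(y,y'\in\mathcal G\). Continuity is not required.
\end{definition}

\begin{lemma}[Compression]\label{lem:summary}
Let \(\emptyset=Z_0\subseteq\dots\subseteq Z_N\) with \(Z_j\subseteq\{1,\dots,j\}\), and put \(h_0=0\). There are \(j\)-summaries \(h_j\), for \(1\le j\le N\), such that
\begin{align}
h_j(\ell)&\ge h_{j-1}(\ell)+\dbf(Z_j\setminus Z_{j-1},\ell)&&\text{for integers }\ell\in[D_j,L],\label{eq:grow}\\
h_j(\ell)&\le\Bigl(1+\frac1{3q}\Bigr)\dbf(Z_j,\ell)&&\text{for \(\ell\) in phase \(j\).}\label{eq:close}
\end{align}
\end{lemma}

\begin{proof}
\noindent\textbf{Blocks.}
Define \(g(\ell)=\dbf(Z_j,\ell)\) for \(\ell\) in phase \(j\). This function is nondecreasing on \([D_1,L]\). Put \(a_0=D_1\). Let \(a_{s+1}\) be the least \(\theta\in\Theta\) with \(g(\theta)>(1+\gamma)g(a_s)\); if there is none, put \(a_{s+1}=L+1\) and stop. \emph{Block \(s\)} is \([a_s,a_{s+1})\).

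The last point \(\theta\) of \(\Theta\) in block \(s\) has \(g(\theta)\le(1+\gamma)g(a_s)\), and it lies in the same phase as \(a_{s+1}-1\). By \eqref{eq:grid},
\begin{equation}\label{eq:block}
g(a_{s+1}-1)\le(1+\gamma)^2g(a_s).
\end{equation}

\noindent\textbf{Majorants.}
For \(i\in Z_N\), let \(j(i)\) be the first \(j\) with \(i\in Z_j\), and let \(s(i)\) be the block containing \(D_{j(i)}\). For \(\ell\ge D_{j(i)}\) in block \(s\), define
\[
f_i(\ell)=\begin{cases}
\dbf_i(a_{s+1}-1),&s\le s(i)+\lambda,\\
\lin_i(\ell),&s>s(i)+\lambda.
\end{cases}
\]
Then \(f_i\ge\dbf_i\). Let \(G_j=\sum_{i\in Z_j}f_i\) on \([D_j,L]\), with \(G_0=0\).

If \(D_j\) lies in block \(s_0\), then \(s(i)\le s_0\) for all \(i\in Z_j\). Therefore \(G_j\) is affine on its part of each block \(s_0,\dots,s_0+\lambda\), and on the union of all later blocks. It has at most \(\lambda+2\) pieces, each starting in \(\Theta\). The initial value and slope of each piece are zero or lie in \([1/L,2NL^2]\), because all timing parameters are at most \(L\).

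\noindent\textbf{Error.}
Let \(\ell\) lie in phase \(j\) and block \(s\). Call \(i\in Z_j\) \emph{old} if \(s>s(i)+\lambda\). By \eqref{eq:lin} and monotonicity,
\[
G_j(\ell)\le g(a_{s+1}-1)+\sum_{i\text{ old}}C_i.
\]
An old task has \(D_{j(i)}<a_{s-\lambda}\), so it contributes at least \(C_i\) to \(g(a_{s-\lambda})\). If there are old tasks, their execution times thus sum to at most
\[
g(a_{s-\lambda})\le(1+\gamma)^{-\lambda}g(a_s)\le\gamma g(a_s).
\]
With \eqref{eq:block}, this yields \(G_j(\ell)\le(1+\gamma)^3g(\ell)\).

\noindent\textbf{Rounding.}
Obtain \(h_j\) by replacing each nonzero initial value or slope \(y\) of \(G_j\) by the least power of \(1+\eta\) that is at least \((1+\eta)^jy\). As \((1+\eta)^{N+1}\le e^\gamma<2\), the new coefficients belong to \(\mathcal G\), and
\[
(1+\eta)^jG_j\le h_j\le(1+\eta)^{j+1}G_j.
\]
On \([D_j,L]\) we have \(G_j\ge G_{j-1}+\dbf(Z_j\setminus Z_{j-1},\cdot)\) and \(h_{j-1}\le(1+\eta)^jG_{j-1}\). These imply \eqref{eq:grow}. In phase \(j\), we have \(h_j\le e^{4\gamma}g\le(1+8\gamma)g\), which is \eqref{eq:close}.
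\end{proof}

\subsection{Dynamic Program}

We use the following result: feasibility of an integer linear program with \(d\) variables is decidable in time \(d^{O(d)}\) times a polynomial in its encoding length \citep{lenstra1983,kannan1987}.

\begin{lemma}[Approximation algorithm]\label{lem:ptas}
A \((1-\eps)\)-approximation can be computed deterministically in time \((\|\Gamma\|/\eps)^{O(\eps^{-1}\log(1/\eps))}\).
\end{lemma}

\begin{proof}
\noindent\textbf{The graph.}
Layer \(0\) has the single node \((\emptyset,0)\). For \(1\le j\le N\), layer \(j\) contains every pair \((E,h)\) such that \(E\subseteq\{1,\dots,j\}\), \(|E|\le2q\), \(h\) is a \(j\)-summary, and
\begin{equation}\label{eq:node}
\dbf(E,\ell)+h(\ell)\le\ell\qquad\text{throughout phase }j.
\end{equation}
For \(S=\emptyset\) and \(S=\{j\}\), add an arc with label \(S\) and weight \(V(S)\) from \((E',h')\) in layer \(j-1\) to \((E,h)\) in layer \(j\) whenever \(E\subseteq E'\cup S\) and
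\begin{equation}\label{eq:arc}
h'(\ell)+\dbf\bigl((E'\cup S)\setminus E,\ell\bigr)\le h(\ell)
\qquad\text{for all integers }\ell\in[D_j,L].
\end{equation}
The algorithm finds a heaviest path from layer \(0\) to layer \(N\) and returns the union of its labels.

\noindent\textbf{Feasibility.}
Let a path have nodes \((E_j,h_j)\) and label union \(A\). By induction, \(E_j\subseteq A_j\), and \eqref{eq:arc} gives \(\dbf(A_j\setminus E_j,\ell)\le h_j(\ell)\) on \([D_j,L]\). Hence \eqref{eq:node} gives \(\dbf(A,\ell)\le\ell\) in every phase. There is no demand before \(D_1\), so \(A\) is feasible by Lemma~\ref{lem:horizon}.

\noindent\textbf{Value.}
Apply Lemma~\ref{lem:slack} to an optimal set, and Lemma~\ref{lem:summary} to the resulting chain. The pairs \((A_j\setminus Z_j,h_j)\) satisfy \eqref{eq:node} by \eqref{eq:slack} and \eqref{eq:close}. With labels \(A\cap\{j\}\), the set appearing in \eqref{eq:arc} is \(Z_j\setminus Z_{j-1}\), so \eqref{eq:grow} supplies the arcs. This path has weight at least \((1-\eps)\OPT(\Gamma)\).

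\noindent\textbf{Running time.}
A layer has at most \((N+1)^{2q}(1+|\Theta||\mathcal G|^2)^{\lambda+2}\) candidate nodes. Each of \eqref{eq:node} and \eqref{eq:arc} splits into \(O(\lambda)\) conditions of the form
\[
\dbf(B,\ell)\le p(\ell)\qquad\text{for all integers }\ell\in[a,b],
\]
where \(p\) is rational and affine, \(|B|\le2q+1\), and all deadlines in \(B\) are at most \(a\). Such a condition fails exactly when integers \(\ell\) and \(k_i\), \(i\in B\), satisfy
\[
a\le\ell\le b,\qquad D_i+(k_i-1)T_i\le\ell,\qquad\sum_{i\in B}k_iC_i>p(\ell).
\]
After clearing denominators, this is an integer program with at most \(2q+2\) variables. The time bound follows from \(q=O(1/\eps)\) and \(\lambda=O(q\log q)\).
\end{proof}

\section{A Running-Time Lower Bound}
\label{sec:time}

The \(k\)-\textsc{sum} problem asks whether \(k\) of the positive integers \(s_1,\dots,s_n\) sum to a target \(s\). It is \(\mathrm W[1]\)-hard with parameter \(k\) \citep{downey1995}. Under the Exponential Time Hypothesis (ETH), it has no \(n^{o(k)}\)-time algorithm, even for numbers of \(O(k\log n)\) bits \citep{patrascu2010}.

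\begin{lemma}\label{lem:ksum}
A \(k\)-\textsc{sum} instance can be transformed in polynomial time into a collection of constrained-deadline, unit-value tasks with \(\OPT=k+1\) for a yes-instance and \(\OPT\le k\) for a no-instance.
\end{lemma}

\begin{proof}
Discard numbers exceeding \(s\). Put \(D=(2k+1)s\), \(v=(2k-1)s\), and \(v_i=2s-s_i\). For each number, create an \emph{item} with
\[
C_i=2s+s_i,\qquad D_i=D,\qquad T_i=\lceil2DC_i/v_i\rceil.
\]
Since \(v_i\le C_i\), we have \(T_i\ge D\) and \(v_i/(2D+1)\le U_i\le v_i/(2D)\). Add a \emph{blocker} with deadline and period \(4D^2\) and execution time \(4D^2-2Dv-D\). Its utilization is \(1-(v+\frac12)/(2D)\).

The window \(D\) permits at most \(k\) items, and it permits \(k\) only if their numbers sum to at most \(s\). If that sum is less than \(s\), their utilization is at least \((v+1)/(2D+1)\). This exceeds \((v+\frac12)/(2D)\) because \(2D>2v+1\), so the blocker cannot be added. Thus \(k+1\) tasks fit only in a yes-instance, and more never fit.

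Conversely, take the blocker and \(k\) items whose numbers sum to \(s\). These items have \(\sum C_i=D\) and \(\sum v_i=v\). For \(\ell<4D^2\), demand is at most \(D\lfloor\ell/D\rfloor\). For \(\ell\ge4D^2\), it is at most
\[
\Bigl(1-\frac{v+1/2}{2D}\Bigr)\ell+D+\frac{v\ell}{2D}=\ell+D-\frac{\ell}{4D}\le\ell.\qedhere
\]
\end{proof}

\section{Reduction Overview}
\label{sec:overview}

We turn to exact optimization and describe the reduction before fixing its numbers.

\subsection{Source Problem and Reduction Idea}

Let \(F(X,Y)\) be a 3-CNF formula with \(m\ge1\) clauses, each on three distinct variables, where \(X=\{x_1,\dots,x_n\}\), \(n\ge1\), and \(Y=\{y_1,\dots,y_u\}\). An assignment \(\alpha\) to \(X\) is \emph{winning} if no assignment \(\beta\) to \(Y\) satisfies \(F(\alpha,\beta)\). Deciding whether a winning assignment exists is \(\Sigma_2^P\)-complete \citep{stockmeyer1976,wrathall1976}; see \citet[Appendix~A]{harbourne2026} for this normal form.

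With unit values, a target only limits how many tasks may be discarded. We allow \(2n\) discards and provide four \emph{selectors}, arranged in two pairs, for each \(x_i\). Early windows force the discards toward tasks with early deadlines. The utilization bound forces them toward tasks with short periods. Our selectors are ordered oppositely by these two criteria, and the only way to satisfy both is to discard one complete pair per variable.

\subsection{Reduction Roadmap}

Section~\ref{sec:gadgets} realizes prescribed demand functions by unit tasks. Section~\ref{sec:lock} proves the claim about discards. Section~\ref{sec:construction} adds the formula, and Section~\ref{sec:correctness} shows that the remaining tasks are feasible exactly when the retained pairs encode a winning assignment.

\section{Unit Demand Gadgets}
\label{sec:gadgets}

All deadlines and periods will be multiples of a time scale \(\sigma\). It therefore suffices to test lengths \(x\sigma\), where the \emph{index} \(x\) is a nonnegative integer. Write \(d(S,x)=\dbf(S,x\sigma)\).

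For \(1\le a\le b\), the \emph{unit task} \(\langle a,b\rangle\) has parameters \((1,a\sigma,b\sigma,1)\). Its \emph{deadline indices} are \(a,a+b,a+2b,\dots\), and its demand at \(x\) counts those that are at most \(x\). We call \(b\) its \emph{index period} and \(1/b\) its \emph{rate}; rates add over sets. If \(H\) is a common multiple of the index periods in \(S\), then
\begin{equation}\label{eq:periodic}
d(S,0)=0,\qquad d(S,x+H)=d(S,x)+H\rate(S).
\end{equation}

\begin{lemma}[Demand gadget]\label{lem:gadget}
Let \(W\ge3\) and \(b\ge1\) be integers. Suppose that an integer-valued function \(e\) satisfies \(e(0)=0\), \(e(x+b)=e(x)+e(b)\), and \(|e(x+1)-e(x)|\le2\) for all \(x\ge0\). Let \(G(b,e)\) contain \(W+e(a)-e(a-1)\) copies of \(\langle a,b\rangle\) for each \(1\le a\le b\). Then
\[
d(G(b,e),x)=Wx+e(x)\qquad\text{for all }x\ge0.
\]
\end{lemma}

\begin{proof}
For \(x\le b\), the multiplicities telescope. Increasing \(x\) by \(b\) adds \(Wb+e(b)\) to both sides.
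\end{proof}

\section{Selector Lock with Unit Tasks}
\label{sec:lock}

\subsection{Selector Parameters}

Let \(P\) be the least integer with \(P\ge1000n\) such that \([P,1.1P]\) contains at least \(n+u\) primes. Assign a distinct such prime \(p_z\) to each variable \(z\), with \(p_{x_1}>\dots>p_{x_n}\). Put \(\mu_z=p_z^2\), abbreviate \(\mu_{x_i}\) to \(\mu_i\), and define
\[
M=10P,\qquad Q=\prod_{k=-2}^{2}(M+k),\qquad t_i=\frac{\mu_iQ}{M},\qquad B_0=PQ.
\]
For \(k\in\{-2,-1,1,2\}\), the selector \(s_{i,k}=\langle a_{i,k},b_{i,k}\rangle\) is given by
\[
b_{i,k}=\frac{\mu_iQ}{M+k},\qquad a_{i,k}=t_1-t_i+4iQ+o_k,
\]
where \((o_{-2},o_{-1},o_1,o_2)=(-Q,0,1,Q+1)\). Its rate is \(r_{i,k}=(M+k)\kappa_i\), where \(\kappa_i=1/(Q\mu_i)\).

The \emph{outer pair} \(O_i=\{s_{i,-2},s_{i,2}\}\) and the \emph{inner pair} \(I_i=\{s_{i,-1},s_{i,1}\}\) both have rate \(2M\kappa_i\). Put \(r^*=\sum_i2M\kappa_i\).

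\begin{lemma}[Selector order]\label{lem:order}
The selectors have the following properties.
\begin{enumerate}
\item Rates and first deadlines increase strictly in the lexicographic order of \((i,k)\).
\item Second deadlines increase strictly with \(i\). For fixed \(i\), they occur strictly in the order \(k=-2,1,-1,2\).
\item Every first deadline index is positive and smaller than every index period. Every second deadline precedes every third. All index periods and second deadline indices are below \(B_0\).
\end{enumerate}
\end{lemma}

\begin{proof}
The choice of primes gives \(0.1B_0\le t_i\le0.121B_0\) and \(t_i-t_{i+1}\ge2PQ/M=Q/5\). Also,
\[
|b_{i,k}-t_i|\le\frac{2t_i}{M-2}\le\frac{0.242PQ}{10P-2}\le\frac Q{40}.
\]
Thus \(b_{i+1,-2}<b_{i,2}\), which orders the rates. The first deadlines are ordered because \(t_1-t_i+4iQ\) increases by at least \(4Q\) with \(i\). This proves (1).

For (2), write
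\[
a_{i,k}+b_{i,k}=t_1+4iQ+\bigl(o_k+b_{i,k}-t_i\bigr).
\]
The parenthesized term has absolute value below \(2Q\). It is smallest for \(k=-2\) and largest for \(k=2\). The middle two deadlines change order because \(b_{i,-1}-b_{i,1}=2\mu_iQ/(M^2-1)>1=a_{i,1}-a_{i,-1}\).

For (3), we have \(3Q\le a_{i,k}\le0.021B_0+6nQ\le0.027B_0\) and \(0.099B_0<b_{i,k}<0.122B_0\). Second deadline indices are therefore below \(0.149B_0\), and third ones exceed \(0.198B_0\).
\end{proof}

\subsection{Test Indices}

For each \(i\), define three \emph{test indices}, all below \(B_0\):
\[
\xi_i^0=a_{i,2},\qquad\xi_i^1=a_{i,-1},\qquad\xi_i^2=a_{i,1}+b_{i,1}.
\]
By Lemma~\ref{lem:order}, the two pairs of any variable \(x_j\) have equal demand at each test index. The common demand of a pair is as follows.
\[
\begin{array}{c|ccc|c}
&j<i&j=i&j>i&\text{sum over }j\\\hline
\xi_i^0&2&2&0&2i\\
\xi_i^1&2&1&0&2i-1\\
\xi_i^2&4&3&2&2n+2i-1
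\end{array}
\]

\subsection{Selector-Lock Lemma}

A unit task is \emph{slow} if its index period exceeds \(B_0\). A set is \emph{well formed} if it is the union of exactly one of \(O_i,I_i\) for each \(i\).

\begin{lemma}[Selector lock]\label{lem:lock}
Let \(R\) consist of at most \(2n\) tasks, each a selector or a slow task. Suppose that \(\rate(R)\ge r^*\) and that, for every \(i\),
\begin{equation}\label{eq:tests}
d(R,\xi_i^0)\ge2i,\qquad d(R,\xi_i^1)\ge2i-1,\qquad d(R,\xi_i^2)\ge2n+2i-1.
\end{equation}
Then \(R\) is well formed.
\end{lemma}

\begin{proof}
Let \(z_{i,k}\in\{0,1\}\) indicate whether \(s_{i,k}\in R\). Let \(\nu_0\) count the slow tasks of \(R\), and define
\[
\nu_i=\nu_{i-1}+\sum_kz_{i,k},\qquad
\nu_i'=\nu_{i-1}+z_{i,-2}+z_{i,-1},\qquad
\nu_i''=\nu_{i-1}+z_{i,-2}+z_{i,1}.
\]
A slow task has demand at most one at a test index. By Lemma~\ref{lem:order}, the three demands in \eqref{eq:tests} are at most \(\nu_i\), \(\nu_i'\), and \(\nu_n+\nu_i''\), respectively. Since \(\nu_n=|R|\le2n\), we obtain
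\begin{equation}\label{eq:counts}
\nu_n=2n,\qquad\nu_{i-1}\ge2(i-1),\qquad\nu_i'\ge2i-1,\qquad\nu_i''\ge2i-1
\qquad(1\le i\le n).
\end{equation}

The formula \(r_{i,k}=(M+k)\kappa_i\) gives the identity
\[
\sum_kr_{i,k}z_{i,k}=r_{i,2}\nu_i-r_{i,-2}\nu_{i-1}-3\kappa_i\nu_i'-\kappa_i\nu_i''.
\]
Put \(r_{0,2}=1/B_0\), an upper bound on the rate of a slow task. Summing over \(i\) gives
\begin{equation}\label{eq:rate}
\rate(R)\le r_{n,2}\nu_n-\sum_{i=1}^n\Bigl[(r_{i,-2}-r_{i-1,2})\nu_{i-1}+3\kappa_i\nu_i'+\kappa_i\nu_i''\Bigr],
\end{equation}
with equality if \(\nu_0=0\). Every coefficient inside the brackets is positive by Lemma~\ref{lem:order}.

A well-formed set makes all of \eqref{eq:counts} equalities and has rate \(r^*\). Hence the right side of \eqref{eq:rate} equals \(r^*\) when all of \eqref{eq:counts} are equalities, and it is smaller otherwise. The hypothesis \(\rate(R)\ge r^*\) therefore forces equality throughout. Thus \(\nu_0=0\), and for each \(i\),
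\[
\sum_kz_{i,k}=2,\qquad z_{i,-2}+z_{i,-1}=1,\qquad z_{i,-2}+z_{i,1}=1.
\]
It follows that \(z_{i,-1}=z_{i,1}=1-z_{i,-2}\) and \(z_{i,2}=z_{i,-2}\).
\end{proof}

\section{Reduction Construction}
\label{sec:construction}

\subsection{Residue Patterns}

Choose \(\rho\in\{1,\dots,Q-1\}\) different modulo \(Q\) from all \(3n\) test indices. An index is \emph{active} if it is congruent to \(\rho\) modulo \(Q\). Neither a test index nor a multiple of \(Q\) is active.

Each variable \(z\) receives two distinct active indices \(\omega_z^1,\omega_z^0\) in \([0,Q\mu_z)\). For a universal variable, take \(\rho+Q\) and \(\rho\). For \(x_i\), take the unique active indices
\[
\omega_{x_i}^1\in[a_{i,-2},a_{i,-1}),\qquad\omega_{x_i}^0\in[a_{i,1},a_{i,2});
\]
both intervals have length \(Q\). An index \(x\) \emph{witnesses} the literal \(z\) if \(x\equiv\omega_z^1\pmod{Q\mu_z}\), and it witnesses \(\neg z\) if \(x\equiv\omega_z^0\pmod{Q\mu_z}\). No index witnesses both.

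Since \(O_i\) and \(I_i\) have equal rates, their demand difference has period \(Q\mu_i\). Counting first deadlines gives
\begin{equation}\label{eq:witness}
d(O_i,x)-d(I_i,x)=\begin{cases}
1,&\text{if \(x\) witnesses }x_i,\\
-1,&\text{if \(x\) witnesses }\neg x_i.
\end{cases}
\end{equation}

\subsection{Assembly}

The collection \(\Gamma\) consists of the \(4n\) selectors and the following gadgets \(G(b,e)\).
\begin{enumerate}
\item For each \(x_i\), take \(b=Q\mu_i\) and \(e(x)=-\max\{d(O_i,x),d(I_i,x)\}\).
\item Once, take \(b=Q\mu_1\), with \(e(x)=1\) at active indices and \(e(x)=0\) elsewhere.
\item For each clause, on variables \(z,z',z''\), take \(b=Q\mu_z\mu_{z'}\mu_{z''}\). Set \(e(x)=-1\) if \(x\) is active and witnesses no literal of the clause, and \(e(x)=0\) otherwise.
\end{enumerate}
The first family meets the hypotheses of Lemma~\ref{lem:gadget} because each pair has two tasks and the pairs have equal rates. In the other families, \(e\) has period \(b\) and vanishes at zero. Every gadget task is slow, since \(b\ge QP^2>B_0\).

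Let \(B\) be the largest \(b\) used, and put
\[
W=2nB+3,\qquad\Lambda=W(n+m+1),\qquad H=Q\prod_z\mu_z.
\]
Every index period divides \(H\). The instance is \(\Gamma\), with time scale \(\sigma=\Lambda\) and target \(K=|\Gamma|-2n\).

Let \(\psi(x)\) be the sum of the functions \(e\) in families 2 and 3. It is zero at inactive indices. At an active index, it is one minus the number of clauses with no witnessed literal. Lemma~\ref{lem:gadget} gives
\begin{equation}\label{eq:total}
d(\Gamma,x)=\Lambda x+\req(x),\qquad
\req(x)=\sum_{i=1}^n\min\{d(O_i,x),d(I_i,x)\}+\psi(x).
\end{equation}
Thus \(\Gamma\setminus R\) is feasible exactly when \(d(R,x)\ge\req(x)\) for every \(x\). At the test indices, \(\req\) takes the values on the right sides of \eqref{eq:tests}. At multiples of \(H\), it equals \(r^*x\).

\section{Correctness Proof}
\label{sec:correctness}

For an assignment \(\alpha\), let \(R_\alpha\) contain \(I_i\) when \(\alpha(x_i)\) is true and \(O_i\) when it is false. These are precisely the well-formed sets. Define the \emph{excess}
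\[
E_\alpha(x)=d(\Gamma\setminus R_\alpha,x)-\Lambda x=\psi(x)-\sum_{i=1}^n\pi_i(x),
\]
where \(\pi_i(x)\ge0\) is the demand of the discarded pair of \(x_i\) minus the smaller of its two pair demands. The function \(E_\alpha\) has period \(H\) and does not depend on \(\sigma\). By \eqref{eq:witness}, if \(x\) witnesses a literal of \(x_i\), then \(\pi_i(x)=0\) exactly when that literal is true under \(\alpha\).

\subsection{Forward Direction}

\begin{lemma}\label{lem:forward}
If \(\alpha\) is winning, then \(E_\alpha(x)\le0\) for all \(x\). In particular, \(\Gamma\setminus R_\alpha\) is feasible and has value \(K\).
\end{lemma}

\begin{proof}
Suppose that \(E_\alpha(x)>0\). Since \(\psi\le1\) and all terms are integers, \(\psi(x)=1\) and every \(\pi_i(x)=0\). Each clause therefore has a witnessed literal, and every witnessed existential literal is true under \(\alpha\). The witnessed universal literals are consistent, so they extend to an assignment \(\beta\). Then \(F(\alpha,\beta)\) holds, a contradiction.
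\end{proof}

\subsection{Reverse Direction}

\begin{lemma}\label{lem:reverse}
If \(\alpha\) is not winning, then \(E_\alpha(x)=1\) for some \(x\). If \(\OPT(\Gamma)\ge K\), then a winning assignment exists.
\end{lemma}

\begin{proof}
Let \(\beta\) satisfy \(F(\alpha,\beta)\), and let \(\omega_z\in\{\omega_z^0,\omega_z^1\}\) correspond to the value of \(z\) under \((\alpha,\beta)\). The numbers \(\mu_z\) are pairwise coprime. By the CRT, some \(y\ge0\) satisfies \(y\equiv(\omega_z-\rho)/Q\pmod{\mu_z}\) for every \(z\). The index \(x=\rho+Qy\) witnesses every true literal. Hence \(\psi(x)=1\), all \(\pi_i(x)\) vanish, and \(E_\alpha(x)=1\).

Now let \(\Gamma\setminus R\) be feasible with \(|R|\le2n\). The inequalities \(d(R,x)\ge\req(x)\) give \eqref{eq:tests} at the test indices and \(\rate(R)\ge r^*\) at \(x=H\). By Lemma~\ref{lem:lock}, \(R=R_\alpha\) for some \(\alpha\). Feasibility gives \(E_\alpha\le0\), so \(\alpha\) is winning.
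\end{proof}

\section{Polynomial Boundedness and Unary Encoding}
\label{sec:size}

\begin{lemma}\label{lem:size}
The instance \((\Gamma,K)\) has constrained deadlines and \(C_i=V_i=1\). Its unary encoding can be produced in polynomial time.
\end{lemma}

\begin{proof}
Every task is a unit task \(\langle a,b\rangle\) with \(1\le a\le b\). The prime number theorem gives \(P=O((n+u)^2)\), so trial division finds \(P\) and the primes in polynomial time. We have \(Q=O(P^5)\) and \(B=O(P^{11})\), so \(W\) and \(\Lambda\) are polynomially bounded. There are at most \(4n+(n+m+1)B(W+2)\) tasks, and no timing parameter exceeds \(B\Lambda\). Each multiplicity is obtained by evaluating an explicit function \(e\) twice. The number \(H\) is used only in the analysis.
\end{proof}

\section{Bounded Utilization}
\label{sec:bounded}

Fix a rational \(c\) with \(0<c<1\). We stretch time to reduce utilization, then add \emph{boosters} that consume the new capacity at enough indices to preserve the reduction.

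\subsection{Booster Construction}

Use the same collection \(\Gamma\) with \(\sigma=\lceil4/c\rceil\Lambda\), and put \(w=\sigma-\Lambda\). By \eqref{eq:total} at \(x=H\), we have \(\rate(\Gamma)=\Lambda+r^*\le2\Lambda\). Therefore \(U(\Gamma)\le c/2\).

Let \(J=\lfloor\log_2H\rfloor+1\), and let \(\Omega\) be the least integer exceeding \(2(B_0+J)/c\) with \(\Omega\equiv1\pmod H\). The \emph{low boosters} are \(w\) copies of \(\langle a,\Omega\rangle\) for each \(1\le a\le B_0\). They are slow unit tasks. Write \(wf_0(x)\) for their demand at index \(x\).

For \(j=1,\dots,J\), define
\[
\Delta_j=2^{j-1}\Omega^j,\qquad v_j=\Delta_j-f_{j-1}(\Delta_j).
\]
\emph{High booster} \(j\) has parameters \((wv_j,\ \sigma\Delta_j,\ \sigma\Omega\Delta_j,\ 1)\), and \(wf_j(x)\) denotes the demand of the low boosters together with high boosters \(1,\dots,j\). Finally, call an index \emph{tight} if it is the sum of an integer in \([0,B_0]\) and a subset of \(\{\Delta_1,\dots,\Delta_J\}\).

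\begin{lemma}[Booster demand]\label{lem:boost}
The boosters are valid constrained-deadline tasks with total utilization at most \(c/2\). Their demand is at most \(wx\) at every index, with equality at tight indices. Every residue class modulo \(H\) contains a positive tight index divisible by \(\Omega\).
\end{lemma}

\begin{proof}
The index periods of all boosters preceding high booster \(j\) divide \(\Delta_j\). Assuming \(1\le v_i\le\Delta_i\) for \(i<j\), we get
\[
0\le f_{j-1}(\Delta_j)=\Delta_j\Bigl(\frac{B_0}\Omega+\sum_{i<j}\frac{v_i}{\Omega\Delta_i}\Bigr)\le\Delta_j\frac{B_0+J}{\Omega}<\Delta_j.
\]
By induction, \(1\le v_j\le\Delta_j\) for every \(j\). The tasks are thus valid, and their utilization is at most \((B_0+J)/\Omega\le c/2\).

We have \(f_0(x)\le x\), with equality for \(x\le B_0\). Assume \(f_{j-1}(x)\le x\) for all \(x\), and write \(x=k\Delta_j+y\) with \(0\le y<\Delta_j\). High booster \(j\) has at most \(k\) deadlines by index \(x\), so
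\[
f_j(x)\le kf_{j-1}(\Delta_j)+f_{j-1}(y)+kv_j\le k\Delta_j+y=x.
\]
If \(f_{j-1}(y)=y\) for some \(y\ge0\), then \(f_j(y)\ge y\) and
\[
f_j(\Delta_j+y)\ge f_{j-1}(\Delta_j)+y+v_j=\Delta_j+y.
\]
Both must be equalities. Induction gives \(f_J(x)=x\) at every tight index.

Each \(\Delta_j\) is divisible by \(\Omega\) and congruent to \(2^{j-1}\) modulo \(H\). The binary expansions of \(1,\dots,H\) therefore supply the required subset sums.
\end{proof}

\subsection{Correctness with Boosters}

Let \(\Gamma^+\) consist of the stretched collection \(\Gamma\) and all boosters.

\begin{lemma}\label{lem:bounded}
The binary encoding of \(\Gamma^+\) can be produced in polynomial time, and \(U(\Gamma^+)\le c\). Moreover, \(\OPT(\Gamma^+)\ge|\Gamma^+|-2n\) if and only if a winning assignment exists.
\end{lemma}

\begin{proof}
There are \(wB_0+J\) boosters, which is polynomial for fixed \(c\). Their parameters have \(O(J\log\Omega+\log\sigma)\) bits and are computed by the formulas above. The utilization bound follows from Lemma~\ref{lem:boost}.

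If \(\alpha\) is winning, Lemmas~\ref{lem:forward} and~\ref{lem:boost} give \(d(\Gamma^+\setminus R_\alpha,x)\le\Lambda x+wx=\sigma x\) for all \(x\).

Conversely, let \(\Gamma^+\setminus R\) be feasible with \(|R|\le2n\). At tight indices, \(d(\Gamma^+,x)=\sigma x+\req(x)\), and hence \(d(R,x)\ge\req(x)\). All test indices are tight, so \eqref{eq:tests} holds. At \(\xi_n^0\), high boosters have zero demand and every other task has demand at most one. Since \(d(R,\xi_n^0)\ge2n\), the set \(R\) contains no high booster.

Choose a positive tight index \(x\) divisible by both \(H\) and \(\Omega\). There, \(x\rate(R)=d(R,x)\ge r^*x\). Lemma~\ref{lem:lock} now gives \(R=R_\alpha\) for some \(\alpha\). Feasibility implies \(E_\alpha(x)\le0\) at every tight index. These indices meet all residues modulo \(H\), so \(E_\alpha\le0\) everywhere. By Lemma~\ref{lem:reverse}, \(\alpha\) is winning.
\end{proof}

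\section{Main Result}
\label{sec:main}

\begin{theorem}\label{thm:complete}
For constrained deadlines, and hence for arbitrary deadlines, \(\VTS\) is \(\Sigma_2^P\)-complete under each of the following restrictions.
\begin{enumerate}
\item Every task has \(C_i=V_i=1\), and all numbers are encoded in unary.
\item Every task has \(V_i=1\), the entire collection has utilization at most a fixed constant \(c>0\), and numbers are encoded in binary.
\end{enumerate}
Under the first restriction, for every fixed \(\delta>0\), it is \(\Sigma_2^P\)-hard even to distinguish \(\OPT\ge K\) from \(\OPT<(1-N^{-\delta})K\).
\end{theorem}

\begin{proof}
Membership was noted in Section~\ref{sec:model}. Lemmas~\ref{lem:forward}, \ref{lem:reverse}, and~\ref{lem:size} give hardness under the first restriction. For the second, decrease \(c\) to a rational number in \((0,1)\) and apply Lemma~\ref{lem:bounded}.

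The gap follows by padding. Add copies of \((1,1,1,1)\) until \(N^\delta>K\). Such a task has utilization one and can only be selected alone. As \(K\ge2\), the answer is unchanged. A no-instance has \(\OPT\le K-1<(1-N^{-\delta})K\).
\end{proof}

\begin{theorem}\label{thm:approx}
For arbitrary deadlines, arbitrary values, and binary encoding, \(\VTS\) has a deterministic PTAS with running time
\[
(\|\Gamma\|/\eps)^{O(\eps^{-1}\log(1/\eps))}.
\]
Even for constrained deadlines and unit values, no PTAS runs in time \(\|\Gamma\|^{o(1/\eps)}\) unless ETH fails. No PTAS runs in time \(f(1/\eps)\|\Gamma\|^{O(1)}\), with \(f\) computable, unless \(\mathrm{FPT}=\mathrm W[1]\).
\end{theorem}

\begin{proof}
The algorithm is Lemma~\ref{lem:ptas}. Taking \(\eps=1/(k+2)\) gives \((1-\eps)(k+1)>k\), so a PTAS decides \(k\)-\textsc{sum} through Lemma~\ref{lem:ksum}. The lower bounds quoted in Section~\ref{sec:time} then apply.
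\end{proof}

The unit-task construction also has a consequence for several processors.

\begin{corollary}\label{cor:partition}
For every fixed \(p\ge2\), deciding whether constrained-deadline sporadic tasks can be partitioned into \(p\) feasible sets is \(\Sigma_2^P\)-complete, even in unary encoding.
\end{corollary}

\begin{proof}
Membership follows by guessing the partition and applying Lemma~\ref{lem:horizon}. For hardness, take \(\Gamma\) with \(\sigma=\Lambda\). Within each gadget, merge all copies of each \(\langle a,b\rangle\) into one task. Its execution time lies in \([W-2,W+2]\) and is thus at most \(\Lambda\). Demand is unchanged. With \(\xi=\xi_n^0\), add a task \(\tau\) with deadline and period \(\xi\Lambda\) and execution time \(\xi\Lambda-2n\).

We claim that a set \(R\) fits with \(\tau\) exactly when it consists of at most \(2n\) selectors. At index \(B\xi\), the task \(\tau\) leaves capacity \(2nB<W-2\), which excludes every merged task. At index \(\xi\), it leaves capacity \(2n\), and every selector has demand one. Conversely, selector index periods exceed \(\xi\). So \(\tau\) and at most \(2n\) selectors have demand at most
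\[
\lfloor x/\xi\rfloor(\xi\Lambda-2n)+2n\lceil x/\xi\rceil\le x\Lambda,
\]
where the inequality uses \(\Lambda\ge2n\). This proves the claim.

A partition onto two processors therefore exists exactly when \(\Gamma\setminus R\) is feasible for some set \(R\) of at most \(2n\) selectors. By Lemmas~\ref{lem:forward} and~\ref{lem:reverse}, this means that a winning assignment exists. For \(p>2\), add \(p-2\) tasks with \(C=D=T=1\), each of which occupies a processor alone.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The two restrictions of Theorem~\ref{thm:complete} cannot be imposed together for \(c<1\) unless \(\Sigma_2^P=\mathrm{NP}\). If \(U(\Gamma)\le c\), then \(\dbf(A,\ell)\le\sum_iC_i+c\ell\), so an overload requires \(\ell<\sum_iC_i/(1-c)\). With unary execution times, all such windows can be checked in polynomial time, and \(\VTS\) lies in NP.

The approximation gap is also essentially the largest possible. Every error \(\|\Gamma\|^{-\delta}\) is \(\Sigma_2^P\)-hard, since \(N\le\|\Gamma\|\). By Theorem~\ref{thm:approx}, every error \(\|\Gamma\|^{-o(1)}\) is achievable in time \(2^{\|\Gamma\|^{o(1)}}\). Even NP-hardness for such an error would therefore refute ETH.

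The scheme has a large exponent and is not proposed for practical use. Its analysis discards tasks freely, so it does not cover models with compulsory tasks or with exactly one implementation per functionality. Whether the logarithmic factor in the exponent can be removed is left open.

\section{Conclusion}
\label{sec:conclusion}

The second-level hardness of task selection needs only deadlines and periods, and it also occurs at arbitrarily low utilization. It is nevertheless confined to near-exact optimization. Giving up any fixed fraction of the optimal value permits a polynomial-time algorithm that keeps every deadline on the original processor.

\end{document}
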